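\documentclass[11pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}{Problem}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\pa}{\mathrm{pa}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ci}{\,{\perp\!\!\!\perp}\,}
\newcommand{\halmos}{\quad\hfill\mbox{$\Box$}}

\title{Faithfulness and Identifiability\\ in Noisy Max-linear Bayesian Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Max-linear Bayesian networks describe how extreme events propagate along a directed acyclic graph. Without noise they satisfy conditional independence relations that $d$-separation misses, and some of their edges leave no trace in the distribution. We show that both defects disappear under two-sided noise, however small. For lognormal noise and Fr\'echet or Pareto innovations, among many other choices, the network is faithful to its graph for \emph{every} choice of coefficients. If the noise has all negative moments, the graph is determined by the bivariate copulas, although the laws of the innovations and of the noise are unknown and arbitrarily dependent hidden causes may act on all nodes. With lognormal noise, the coefficients and all interventional distributions are determined too. Under dimension-free bounds on the model, a graph on $d$ nodes can be recovered from the ranks of $O(\log d)$ observations. For heavy-tailed networks without hidden causes we give a second algorithm, whose sample size and running time are polynomial in all parameters, including the in-degree.
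\end{abstract}

\section{Introduction}

In the recursive max-linear models of Gissibl and Kl\"uppelberg \cite{GK}, a node takes the largest of the weighted values of its parents and an innovation of its own. Am\'endola, Kl\"uppelberg, Lauritzen and Tran \cite{AKLT} determined the conditional independence structure of these models. Their theory rests on exact proportionalities between variables, which measured data do not show, and on independent innovations. The outlook of \cite{AKLT} names noise, dependent innovations and identifiability as matters outside its scope. They are the subject of this paper.

Let $\D$ be a directed acyclic graph (DAG) on $V=\{1,\dots,d\}$, with a coefficient $c_{ij}>0$ for each edge $j\to i$. A \emph{noisy max-linear Bayesian network} is a random vector $X$ satisfying
\begin{equation}\label{eq:model}
X_i=\Big(\bigvee_{j\in\pa(i)}c_{ij}X_j\vee Z_i\vee H_i\Big)\,\eps_i,\qquad i=1,\dots,d.
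\end{equation}
The \emph{innovations} $Z_i>0$, the \emph{noise variables} $\eps_i>0$ and the vector $H\ge0$ are mutually independent. Their laws are unknown and may vary from node to node. Each $\log\eps_i$ has mean zero and a positive density on $\R$. The component $H_i$ is the combined effect of \emph{hidden causes} on node $i$, and the components of $H$ may depend on each other in any way. Putting $\eps_i=1$ and $H=0$ gives back the equations of \cite{AKLT}. Three examples show what is at stake.

\begin{example}[Cassiopeia]\label{ex:cass}
On the DAG $1\to4\leftarrow2\to5\leftarrow3$, the noiseless model satisfies $X_1\ci X_3\mid (X_4,X_5)$ for all coefficients, although $1$ and $3$ are $d$-connected \cite{AKLT}. The reason is that the ratio $X_4/X_5$ reveals whether both values come from node $2$. Noise destroys this information, so one expects dependence to return. In a larger graph, however, different connecting paths contribute with opposite signs, and in linear models they can cancel. We shall see that here they do not. \halmos
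\end{example}

\begin{example}[Shortcut]\label{ex:short}
Take the edges $1\to2\to3$ and $1\to3$, with $c_{31}\le c_{32}c_{21}$. Without noise, $c_{32}X_2\ge c_{31}X_1$ always holds, so the edge $1\to3$ cannot be seen. With noise it can. If the edge is present, a large value of $X_1$ puts a floor under $X_3/\eps_3$, and if it is absent it does not. This floor can be detected in the lower tail of $X_3$ without knowing the law of $\eps_3$. \halmos
\end{example}

\begin{example}[Bow]\label{ex:bow}
Take the edge $1\to2$, and let $H_1$ and $H_2$ be dependent. In this graph the effect of $X_1$ on $X_2$ is not identifiable nonparametrically \cite{Pearl}, nor in linear models with non-Gaussian errors \cite{HSKP}. In \eqref{eq:model}, if $\log\eps_2$ is Gaussian with variance $\sigma^2$, then
\[
s^{-1}\log\E(X_1/X_2)^s=\sigma^2s/2-\log c_{21}+o(1),\qquad s\to\infty,
\]
whatever the law of $H$. So both $\sigma$ and $c_{21}$ are identified. \halmos
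\end{example}

Our results can be summarized as follows.

\begin{maintheorem}
Let $X$ be a noisy max-linear Bayesian network over an arbitrary DAG $\D$.
\begin{enumerate}[{\rm(a)}]
\item Suppose that $H=0$, the noise is lognormal and the innovations are Fr\'echet or Pareto. Then, for all coefficients and all disjoint $I,J,K\subseteq V$,
\[
X_I\ci X_J\mid X_K\iff \text{$K$ $d$-separates $I$ from $J$ in $\D$.}
\]
\item Suppose that $\E\eps_i^{-s}<\infty$ for all $i$ and $s>0$. Then the bivariate copulas of $X$ determine $\D$, for all laws of $Z$ and $H$. Among networks with lognormal noise, the law of $X$ also determines the coefficients and every interventional distribution.
\item Under bounds on the model that do not involve $d$, the graph can be recovered in polynomial time from $O(\log d)$ observations, also with hidden causes.
\end{enumerate}
\end{maintheorem}

Part (a) is a case of \textbf{Theorem}~\ref{thm:faith}, which allows log-concave noise on the logarithmic scale. Linear Gaussian and discrete networks are faithful outside a null set of parameters \cite{Meek,SGS}, and constraint-based causal discovery has to assume that this set is avoided. Here the exceptional set is empty. The noiseless model is at the other extreme, since on some graphs it is unfaithful for all coefficients \cite{AKLT}; see also \cite{BFHN}.

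Part (b) combines \textbf{Theorem}~\ref{thm:graph} and \textbf{Theorem}~\ref{thm:effects}. The statement about the graph remains true if the maps $x\mapsto c_{ij}x$ are replaced by unknown increasing bijections of $(0,\infty)$. Part (c) is \textbf{Theorem}~\ref{thm:ranks}, whose constant is very large. For heavy-tailed networks without hidden causes, \textbf{Theorem}~\ref{thm:poly} gives bounds that are polynomial in all parameters.

The closest earlier work is the following. Without noise, minimal ratios identify the weights of the max-weighted paths, but not dominated edges as in Example~\ref{ex:short} \cite{GKL}; the formula in Example~\ref{ex:bow} is a noisy version of that idea. Buck and Kl\"uppelberg \cite{BK} treat one-sided noise $\eps_i\ge1$, which preserves the inequalities $X_i\ge c_{ij}X_j$. For two-sided noise, Tran, Buck and Kl\"uppelberg \cite{TBK} consistently recover root-directed trees from lower quantiles of ratios, and \cite{AFY} estimates coefficients on a given graph. Tail asymmetry yields a causal order in heavy-tailed linear models, even under confounding \cite{GMPE}. Hidden nodes in noiseless max-linear models are studied in \cite{KDK}, and graph recovery from tail coefficients in \cite{BuK}. The classical identifiability theorems for structural equations \cite{SHHK,ZH,PMJS} exclude hidden confounding. To our knowledge, none of (a)--(c) was known for general DAGs.

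Two of our proofs adapt known methods. For (a) we use total positivity \cite{KR}, which gives faithfulness to undirected graphs when applied to densities \cite{FLSUWZ}; we apply it to conditional distribution functions instead. The regression step of Theorem~\ref{thm:poly} is related to the algorithm of Kearns and Schapire \cite{KS} for probabilistic decision lists and to the greedy covering method of \cite{Kearns}.

Section~\ref{sec:prelim} fixes notation. Faithfulness is proved in Section~\ref{sec:ci}, identifiability in Section~\ref{sec:id}, and the finite-sample results in Section~\ref{sec:learn}. Section~\ref{sec:sharp} shows that several of the assumptions are needed, and Section~\ref{sec:outlook} discusses extensions, limitations and open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graph terminology}
We number the nodes so that $j\to i$ implies $j<i$, and write $[n]=\{1,\dots,n\}$. The algorithms do not know this numbering. A \emph{source} is a node without parents. A path is \emph{$d$-connecting} given $K$ if none of its non-colliders is in $K$ and each of its colliders is in $K$ or has a descendant in $K$. The set $K$ \emph{$d$-separates} $I$ from $J$ if no such path joins them.

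\subsection{The logarithmic scale}
From now on we take logarithms of all variables and coefficients and keep their names. With $c_{ij}=-\infty$ for non-edges, the model becomes
\begin{equation}\label{eq:log}
X_i=M_i+\eps_i,\qquad M_i=m_i(X)\vee Z_i\vee H_i,\qquad m_i(x)=\max_j\,(x_j+c_{ij}).
\end{equation}
Absence of hidden causes now means $H\equiv-\infty$. We write $h_i$ and $\Phi_i$ for the density and distribution function of $\eps_i$, and $G_i$ for the distribution function of $Z_i$. Fr\'echet innovations become Gumbel, and lognormal noise becomes Gaussian.

Two facts are used throughout. First, $\eps_i$ is independent of $M_i$ and the non-descendants of $i$, jointly. Second, $X$ has a positive density on $\R^d$, also conditionally on $(Z,H)$. An \emph{intervention} replaces some of the equations \eqref{eq:log} by constants.

\subsection{Conditional independence and total positivity}
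Without hidden causes, $X$ is a Bayesian network, so $d$-separation implies conditional independence \cite{LDLL}. It is \emph{faithful} if the converse holds too.

A function $g\ge0$ on a product of ordered sets is \emph{log-supermodular} if $g(x)g(y)\le g(x\wedge y)g(x\vee y)$. This property is preserved under products and under integrating out a variable \cite{KR}. It holds for $(t,w)\mapsto h(t-w)$ when $h$ is log-concave. If $g$ is positive and log-supermodular and $e_u$ is a unit vector, then $g(x+e_u)/g(x)$ is nondecreasing in every $x_v$ with $v\ne u$.

\section{Completeness of $d$-separation}\label{sec:ci}

In this section there are no hidden causes, and we assume:
\begin{enumerate}
\item[(LC)] Each $h_i$ is log-concave, and there is $\alpha\ge1$ such that, for all $i$, we have $-\log h_i(u)=O(|u|^\alpha)$ as $|u|\to\infty$ and $t^{-\alpha}\log G_i(-t)\to-\infty$ as $t\to\infty$.
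\end{enumerate}
Gaussian noise satisfies this with $\alpha=2$. The condition on $G_i$ holds for every $\alpha$ if the innovations are Gumbel or bounded below. By log-concavity we can fix $b,b_0>0$ such that, for all $i$, $h_i'\ge b_0h_i$ almost everywhere on $(-\infty,-b]$ and $h_i$ is nonincreasing on $[b,\infty)$. We also take $b\ge|c_{ij}|$ for all edges.

The idea is to condition on very \emph{low} values of $X_K$. A high value of a collider makes its parents compete as explanations, whereas a low value pushes them down together. In such a context all paths contribute with the same sign, up to a negligible error.

\subsection{Representing the conditional distribution function}

The density of $X_i$ given $m_i(X)=m$ is $k_i(x\mid m)=\E h_i(x-(m\vee Z_i))$. By Fubini's theorem,
\begin{equation}\label{eq:kernel}
\int_{-\infty}^tk_i(x\mid m)\,dx=\int_m^\infty G_i(w)h_i(t-w)\,dw,\qquad
k_i(x\mid m)=\int_m^\infty G_i(w)h_i'(x-w)\,dw.
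\end{equation}
Fix $K\subseteq V$ and a large number $L$. For $i\in K$ put
\[
k_i^+(m)=\int_m^\infty G_i(w)\,[h_i'(-L-w)]_+\,dw .
\]
Then $0<k_i^+\le\|h_i\|_\infty$. Since $h_i'(-L-w)<0$ requires $w<b-L$,
\begin{equation}\label{eq:error}
|k_i^+(m)-k_i(-L\mid m)|\le\|h_i\|_\infty\,G_i(b-L).
\end{equation}
For $0\le n\le d$ and $t\in(-\infty,\infty]^{[n]\setminus K}$ define
\begin{equation}\label{eq:Fn}
F_n(t)=\int_{\{x\le t\}}\ \prod_{i\in[n]\setminus K}k_i(x_i\mid m_i(x))\prod_{i\in[n]\cap K}k_i^+(m_i(x))\;dx_{[n]\setminus K},
\end{equation}
where $x_i=-L$ for $i\in K$. Thus $F_0=1$, and each $F_n$ is positive, nondecreasing, and bounded by a constant that does not depend on $L$.

If $n\notin K$ and $t_n=\infty$, then $F_n(t)=F_{n-1}(t)$. In all other cases we apply \eqref{eq:kernel} to node $n$. The condition $m_n(x)\le w$ is a separate upper bound on each parent. So let $y(t,w)$ have the coordinates $t_j\wedge(w-c_{nj})$ for $j\in[n-1]\setminus K$. Then
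\begin{equation}\label{eq:rec}
F_n(t)=\int\Psi(t,w)\,\gamma(w)\,dw,\qquad
\Psi(t,w)=\begin{cases}F_{n-1}(y(t,w))\,h_n(t_n-w),&n\notin K,\\ F_{n-1}(y(t,w)),&n\in K.\end{cases}
\end{equation}
Here $\gamma(w)=G_n(w)\prod_{j\in K}\one\{w\ge c_{nj}-L\}$, with the extra factor $[h_n'(-L-w)]_+$ if $n\in K$.

\begin{lemma}\label{lem:mtp}
The functions $F_n$ and $\Psi$ are log-supermodular.
\end{lemma}

\begin{proof}
Suppose this holds for $F_{n-1}$. We have $y(t,w)\wedge y(t',w')=y(t\wedge t',w\wedge w')$ and $y(t,w)\vee y(t',w')\le y(t\vee t',w\vee w')$. As $F_{n-1}$ is nondecreasing, $F_{n-1}\circ y$ is log-supermodular. Hence so are $\Psi$ and $\Psi\gamma$, and so is $F_n$ by \eqref{eq:rec}. The case $t_n=\infty$ follows by taking limits.
\end{proof}

\subsection{Strict inequality along connecting paths}

Let $S\subseteq[n]\setminus K$ be the set of finite coordinates of $t$. Let $\G_n(S)$ be the undirected graph obtained by restricting $\D$ to $S\cup(K\cap[n])$ and its ancestors, deleting all edges that leave $K$, and forgetting directions.

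We write $f\gtrsim1$ if $f\ge\exp(-CL^\alpha)$ for all large $L$, uniformly when the finite arguments range over a compact set. The constant $C$ may depend on the network and on that set. By (LC), every factor in \eqref{eq:Fn} is $\gtrsim1$; for $k_i^+$ this uses $h_i'\ge b_0h_i$. Therefore
\begin{equation}\label{eq:lower}
F_n(t)\gtrsim1,\qquad F_n(t+e_u)-F_n(t)\gtrsim1\quad(u\in S).
\end{equation}

\begin{lemma}\label{lem:strict}
There are numbers $\theta_n$ such that the following holds. If $u\ne v$ in $S$ are connected in $\G_n(S)$, and all coordinates of $t$ are at least $\theta_n$, then
\begin{equation}\label{eq:det}
F_n(t+e_u+e_v)F_n(t)-F_n(t+e_u)F_n(t+e_v)\gtrsim1 .
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $n$, starting from $\theta_0=0$. Put $\rho_u(y)=F_{n-1}(y+e_u)/F_{n-1}(y)$. Since $F_{n-1}$ is bounded, the induction hypothesis gives $\rho_u(y+e_v)-\rho_u(y)\gtrsim1$ for connected $u,v$ and $y\ge\theta_{n-1}$.

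Choose $W\ge\theta_{n-1}+b$ with $G_n(W)>0$, and put $\theta_n=W+b+2$. If $n\notin K$ and $t_n=\infty$, neither the function nor the graph changes. So assume that \eqref{eq:rec} applies, and put $S'=(S\setminus\{n\})\cup(\pa(n)\setminus K)$. The graph $\G_n(S)$ arises from $\G_{n-1}(S')$ by joining $n$ to its parents outside $K$.

Let $\pi$ be the probability measure with density proportional to $\Psi(t,w)\gamma(w)$, and let $r_u(t,w)=\Psi(t+e_u,w)/\Psi(t,w)$. By \eqref{eq:rec}, the left side of \eqref{eq:det}, divided by $F_n(t)^2$, equals
\begin{equation}\label{eq:split}
\int\big[r_u(t+e_v,w)-r_u(t,w)\big]\,r_v(t,w)\,\pi(dw)+\mathrm{Cov}_\pi\big(r_u(t,\cdot),r_v(t,\cdot)\big).
\end{equation}
By Lemma~\ref{lem:mtp}, the integrand is nonnegative, and $r_u(t,\cdot)$ and $r_v(t,\cdot)$ are nondecreasing. So both terms are nonnegative, and by \eqref{eq:lower} it suffices to show that one of them is $\gtrsim1$.

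Put $W'=\max_{z\in S}t_z+b+2$, $I_1=[W,W+1]$ and $I_2=[W',W'+1]$. By \eqref{eq:lower} and (LC), $\pi(I_1)\gtrsim1$ and $\pi(I_2)\gtrsim1$. For $w$ in either interval, the finite coordinates of $y(t,w)$ are those in $S'$, and they are at least $\theta_{n-1}$. For every parent $z\notin K$ of $n$ we have
\[
w-c_{nz}\le t_z-1\quad\text{on }I_1,\qquad\quad w-c_{nz}\ge t_z+2\quad\text{on }I_2\ \text{ if }z\in S.
\]

\smallskip
\noindent\textbf{Case 1.} \emph{The nodes $u$ and $v$ are already connected in $\G_{n-1}(S')$.} For $w\in I_2$ and $y=y(t,w)$, the bracket in \eqref{eq:split} equals $\rho_u(y+e_v)-\rho_u(y)\gtrsim1$, and $r_v\ge1$. So the first term is $\gtrsim1$.

\smallskip
\noindent\textbf{Case 2.} \emph{They are not.} Then each $z\in\{u,v\}$ is $n$, or is a parent of $n$, or is connected in $\G_{n-1}(S')$ to a parent $j\notin K$ of $n$. We claim that
\begin{equation}\label{eq:incr}
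r_z(t,w_2)-r_z(t,w_1)\gtrsim1\qquad\text{for }w_1\in I_1,\ w_2\in I_2.
\end{equation}
If $z=n$, then $r_z(t,w)=h_n(t_n+1-w)/h_n(t_n-w)$. This is at most $1$ on $I_1$ and at least $e^{b_0}$ on $I_2$. If $z$ is a parent of $n$, then $r_z(t,w_1)=1$, while $r_z(t,w_2)-1=\rho_z(y(t,w_2))-1\gtrsim1$ by \eqref{eq:lower}. Otherwise $r_z(t,w)=\rho_z(y(t,w))$. The vectors $y(t,w_1)$ and $y(t,w_2)$ then have the same $z$-coordinate, and $y(t,w_2)\ge y(t,w_1)+e_j$. So Lemma~\ref{lem:mtp} and the induction hypothesis for $z,j$ give \eqref{eq:incr}.

The covariance in \eqref{eq:split} is half the integral of $[r_u(t,w)-r_u(t,w')][r_v(t,w)-r_v(t,w')]$ with respect to $\pi\otimes\pi$. This integrand is nonnegative, and it is $\gtrsim1$ on $I_2\times I_1$. So the second term is $\gtrsim1$.
\end{proof}

\begin{theorem}[Faithfulness for all coefficients]\label{thm:faith}
Let $X$ be a noisy max-linear Bayesian network over $\D$ that has no hidden causes and satisfies {\rm(LC)}. For all disjoint $I,J,K\subseteq V$, we have $X_I\ci X_J\mid X_K$ if and only if $K$ $d$-separates $I$ from $J$.
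\end{theorem}

\begin{proof}
Suppose that $i\in I$ and $j\in J$ are joined by a $d$-connecting path. All nodes of this path lie in $\{i,j\}\cup K$ or among its ancestors, and the path uses no edge that leaves $K$. So $i$ and $j$ are connected in $\G_d(\{i,j\})$. Let $t_i=t_j=\theta_d$, and let the other coordinates of $t$ be infinite.

Let $P(t;x_K)$ be the integral \eqref{eq:Fn} for $n=d$, taken at a general value $x_K$ and with the true kernels $k_l(x_l\mid m_l(x))$ for $l\in K$. It is the density of $X_K$ at $x_K$ times the conditional distribution function of the other variables. It is continuous in $x_K$: the kernels in $K$ are bounded and continuous, and the product of the others is continuous in $L^1$ by Scheff\'e's lemma. Hence $X_i\ci X_j\mid X_K$ would imply
\begin{equation}\label{eq:zero}
P(t+e_i+e_j;x_K)\,P(t;x_K)-P(t+e_i;x_K)\,P(t+e_j;x_K)=0\qquad\text{for every }x_K.
\end{equation}
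Take all coordinates of $x_K$ equal to $-L$. By \eqref{eq:error}, the left side of \eqref{eq:zero} differs from that of \eqref{eq:det} by $O(\sum_{l\in K}G_l(b-L))$. By (LC), this is $o(\exp(-CL^\alpha))$ for every $C$. So Lemma~\ref{lem:strict} contradicts \eqref{eq:zero} for large $L$.
\end{proof}

Since $I$, $J$ and $K$ are arbitrary, the theorem also describes all conditional independence relations among any observed subset of the nodes.

\section{Identifiability}\label{sec:id}

We now allow arbitrary hidden causes and arbitrary laws of the innovations. In place of (LC) we assume that the noise has a thin lower tail:
\begin{enumerate}
\item[(TL)] $\E e^{-s\eps_i}<\infty$ for all $s>0$ and all $i$.
\end{enumerate}
This implies
\begin{equation}\label{eq:rapid}
\inf_t\ \Phi_i(t-1)/\Phi_i(t)=0 .
\end{equation}
Indeed, if the infimum were $\rho>0$, then $\Phi_i(-n)\ge\rho^n\Phi_i(0)$ for all $n$, contrary to (TL).

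\subsection{The graph}

In this subsection the links need not be linear. We let $m_i(x)=\max_{j\in\pa(i)}f_{ij}(x_j)$, where each $f_{ij}:\R\to\R$ is nondecreasing and tends to $\pm\infty$ at $\pm\infty$. For $v\ne i$ put
\[
T_{iv}(x,t)=\P(X_v>x,\ X_i\le t)>0 .
\]

\begin{lemma}\label{lem:tails}
Fix $v\ne i$, $x\in\R$, and a number $a$ with $\P(Z_i\vee H_i\le a)>0$.
\begin{enumerate}[{\rm(a)}]
\item If $v\in\pa(i)$, then $T_{iv}(x,t)\le\Phi_i(t-f_{iv}(x))$ for all $t$.
\item There are $\beta\in\R$ and $\kappa>0$ such that $T_{iv}(x,t)\ge\kappa\,\Phi_i(t-\beta)$ for all $t$.
\item If $v\notin\pa(i)$, then {\rm(b)} holds with $\beta=a$.
\item If $v$ is not an ancestor of $i$, then $T_{iv}(x,t)\ge\P(Z_v+\eps_v>x)\,\P(X_i\le t)$ for all $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (a) holds because $X_v>x$ implies $X_i\ge f_{iv}(x)+\eps_i$. For the others we use $X_v\ge Z_v+\eps_v$. The event
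\begin{equation}\label{eq:event}
E_\beta=\{Z_v+\eps_v>x,\ M_i\le\beta\}
\end{equation}
is independent of $\eps_i$, so $T_{iv}(x,t)\ge\P(E_\beta)\Phi_i(t-\beta)$. For large $\beta$ it has positive probability, which proves (b).

For (c), condition on $Z$, $H$ and all noise variables except those of $i$ and its parents. These include $\eps_v$. With positive probability $Z_i\vee H_i\le a$ and $Z_v+\eps_v>x$. Now reveal the noise variables of the parents $k$ of $i$ in increasing order. When $\eps_k$ is revealed, $M_k$ is already known, so $f_{ik}(X_k)\le a$ has positive conditional probability. Hence $\P(E_a)>0$.

In the situation of (d), $(Z_v,\eps_v)$ is independent of $X_i$, and the bound follows.
\end{proof}

\begin{theorem}[The graph, with hidden causes]\label{thm:graph}
Assume {\rm(TL)}, and let $v\ne i$. Then $v\to i$ is an edge of $\D$ if and only if
\begin{equation}\label{eq:crit}
\text{for every $u\ne i$ and $x'\in\R$ there is $x\in\R$ with}\quad\inf_t\frac{T_{iv}(x,t)}{T_{iu}(x',t)}=0 .
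\end{equation}
In particular, $\D$ is determined by the bivariate copulas of $X$.
\end{theorem}

\begin{proof}
Let $v\in\pa(i)$, and let $u$ and $x'$ be given. Lemma~\ref{lem:tails}(b) gives $T_{iu}(x',t)\ge\kappa\Phi_i(t-\beta)$. Choose $x$ with $f_{iv}(x)\ge\beta+1$. By Lemma~\ref{lem:tails}(a), the ratio in \eqref{eq:crit} is at most $\Phi_i(t-\beta-1)/(\kappa\Phi_i(t-\beta))$. Its infimum is zero by \eqref{eq:rapid}.

Now let $v\notin\pa(i)$. If $i$ has a parent $j$, take $u=j$ and choose $x'$ with $f_{ij}(x')\ge a$. Then $T_{iu}(x',t)\le\Phi_i(t-a)$, and Lemma~\ref{lem:tails}(c) shows that the infimum is positive for every $x$. If $i$ is a source, take $u=v$ and any $x'$. Then $T_{iu}(x',t)\le\P(X_i\le t)$, and Lemma~\ref{lem:tails}(d) gives the same conclusion.

The marginal distribution functions are increasing bijections from $\R$ onto $(0,1)$. So \eqref{eq:crit} can be stated in terms of the bivariate copulas.
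\end{proof}

\subsection{The coefficients and the causal effects}

We return to linear links. Write $Y=Z\vee H$. If $Y$ has law $\nu$, then $X$ has the continuous density
\[
p_\nu(x)=\int\prod_{i=1}^dh_i\big(x_i-(m_i(x)\vee y_i)\big)\,\nu(dy),
\]
provided that the $h_i$ are bounded and continuous. The same formula defines $p_\nu$ for finite signed measures.

\begin{lemma}\label{lem:inject}
Let the noise be Gaussian, and let $\nu$ be a finite signed measure on $\R^d$. If $p_\nu$ vanishes on a lower orthant $\{x\le a\}$, then $\nu=0$.
\end{lemma}

\begin{proof}
We use induction on $d$; for $d=0$, $p_\nu$ is the total mass. Fix $x_j\le a_j$ for $j<d$. Let $\mu_x$ be the image, under $y\mapsto m_d(x)\vee y_d$, of the measure $\prod_{i<d}h_i(x_i-(m_i(x)\vee y_i))\,\nu(dy)$. As a function of $x_d$, $p_\nu$ is the convolution of $\mu_x$ with a Gaussian density. It is real analytic and vanishes on a half-line. So it vanishes everywhere, and $\mu_x=0$.

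For $t\in\R$ let $\nu_t=\nu(\,\cdot\times(-\infty,t])$, a signed measure on $\R^{d-1}$. If $m_d(x)\le t$, then $0=\mu_x((-\infty,t])=p_{\nu_t}(x_1,\dots,x_{d-1})$, where the last function refers to the network without node $d$. Thus $p_{\nu_t}$ vanishes on a lower orthant. By induction $\nu_t=0$ for every $t$, so $\nu=0$.
\end{proof}

\begin{theorem}[The causal effects]\label{thm:effects}
Consider two noisy max-linear Bayesian networks that satisfy {\rm(TL)} and give the same law of $X$. Suppose that {\rm(a)} both have Gaussian noise, with unknown variances, or {\rm(b)} neither has hidden causes. Then they have the same DAG, the same coefficients, and the same distribution under every intervention.
\end{theorem}

\begin{proof}
The DAGs agree by Theorem~\ref{thm:graph}.

(a) Let $j\to i$. Then $X_j-X_i=(X_j-M_i)-\eps_i$, and the two terms are independent. The first is at most $-c_{ij}$. It equals $-c_{ij}$ with positive probability, because $X$ has a positive density given $(Z,H)$. With $\sigma_i^2=\mathrm{Var}(\eps_i)$ we obtain
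\[
s^{-1}\log\E e^{s(X_j-X_i)}=\sigma_i^2s/2-c_{ij}+o(1),\qquad s\to\infty.
\]
So the coefficients agree, and so do the variances at all nodes that are not sources. At a source $i$, take the network with the larger variance and move the excess from $\eps_i$ into $Y_i$. This changes no observational or interventional distribution. The two networks now differ at most in the law of $Y$, and these laws agree by Lemma~\ref{lem:inject}.

(b) The conditional law of $X_i$ given $X_{\pa(i)}=x$ is weakly continuous in $x$, and $X$ has full support. So this kernel is determined for every $x$, and with it every interventional distribution. As $x_j\to\infty$ with the other coordinates fixed, the conditional law of $X_i-x_j$ tends to that of $c_{ij}+\eps_i$, which has mean $c_{ij}$.
\end{proof}

\section{Learning the network}\label{sec:learn}

We observe $n$ independent copies of $X$, and $\eta\in(0,1/2)$ is the admissible probability of error.

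\subsection{The case with hidden causes}

The criterion \eqref{eq:crit} becomes a rank test once its constants are made uniform. For $A\ge1$ consider the networks \eqref{eq:log} with the following properties.
\begin{enumerate}
\item[(A1)] All in-degrees are at most $A$, and $|c_{ij}|\le A$ on all edges.
\item[(A2)] $e^{-A(1+u^2)}\le h_i(u)\le Ae^{-u^2/A}$ for all $u$ and $i$.
\item[(A3)] $\E|Z_i|\le A$ and $\E|M_i|\le A$ for all $i$.
\end{enumerate}
Depth, out-degrees and the dependence among the $H_i$ are unrestricted. Let $\widehat T_{iv}(p,r)$ be the fraction of observations in which the rank of $X_v$ exceeds $pn$ and the rank of $X_i$ is at most $rn$.

\begin{theorem}[Ranks, with hidden causes]\label{thm:ranks}
There are $p,q,\kappa,\gamma\in(0,1)$ and $C$, depending only on $A$, with the following property. If {\rm(A1)--(A3)} hold and $n\ge C\log(d/\eta)$, then with probability at least $1-\eta$ the edges $v\to i$ of $\D$ are exactly the pairs with
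\begin{equation}\label{eq:test}
\max_{0\le r\le1}\Big[\kappa\min_{u\ne i}\widehat T_{iu}(p,r)-\widehat T_{iv}(q,r)\Big]>\gamma .
\end{equation}
After ranking, all these tests together take time $O(nd^2)$.
\end{theorem}

\begin{proof}
All constants in this proof depend only on $A$ and, where indicated, on $x\ge0$. We first make Lemma~\ref{lem:tails} uniform. By (A2) and (A3), $\P(Z_v+\eps_v>x)\ge\kappa(x)$ for some $\kappa(x)>0$. This takes care of part (d). It also gives (b), with $\beta=2A/\kappa(x)$, by Markov's inequality for $M_i$.

For (c), let $v\notin\pa(i)$. By Markov's inequality there is a constant $a$ such that, with probability at least $1/2$, all of $|Z_v|$, $M_i$, $|\eps_v|$ and $|\eps_k|$ for $k\in\pa(i)$ are at most $a$. On this event, raise $\eps_v$ by $\tau=x+2a+1$ and lower each $\eps_k$, $k\in\pa(i)$, by $\tau$. No $M_k$ increases by more than $\tau$, so no parent of $i$ increases. The shifted event is therefore contained in the event $E_a$ of \eqref{eq:event}. By (A2), its probability is at least $\frac12\big(A^{-1}e^{-A(1+(a+\tau)^2)}\big)^{A+1}$.

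Let $x_v(p)$ be the $p$-quantile of $X_v$. For fixed $p$ it is bounded above, since $\E|X_v|$ is bounded. It tends to infinity uniformly as $p\to1$, since $\P(X_v>x)\ge\kappa(x)$. Choose $p$ with $x_v(p)\ge a+A$ for all $v$, and put $S_i(t)=\min_{u\ne i}T_{iu}(x_u(p),t)$. By part (b), there are constants $\beta$ and $\kappa_1$ with
\[
S_i(t)\ge\kappa_1\Phi_i(t-\beta).
\]
By part (a), $S_i(t)\le\Phi_i(t-a)$ if $i$ has a parent, and in any case $S_i(t)\le\P(X_i\le t)$. Next choose $q$ with $x_v(q)\ge\beta+1+A$ for all $v$. Parts (a), (c) and (d) give a constant $\kappa\in(0,1)$ such that, for all $t$,
\[
T_{iv}(x_v(q),t)\ge\kappa S_i(t)\quad\text{if }v\notin\pa(i),\qquad
T_{iv}(x_v(q),t)\le\Phi_i(t-\beta-1)\quad\text{if }v\in\pa(i).
\]
By the two bounds in (A2), there is an integer $l\ge0$, bounded by a constant, with $\Phi_i(-l-1)\le\frac12\kappa\kappa_1\Phi_i(-l)$. For a parent $v$ and $t=\beta-l$ we get
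\[
\kappa S_i(t)-T_{iv}(x_v(q),t)\ge\tfrac12\kappa\kappa_1\Phi_i(-l)\ge2\gamma
\]
for a constant $\gamma>0$. So the population version of the left side of \eqref{eq:test} is at least $2\gamma$ for edges and at most $0$ for non-edges.

Apply the Dvoretzky--Kiefer--Wolfowitz inequality \cite{Massart} to each margin, and to each $X_i$ restricted to the events $\{X_v>x_v(p')\}$ for $p'$ slightly above and slightly below $p$ and $q$. Copulas are Lipschitz. So, with probability at least $1-\eta$, all $\widehat T_{iv}(p,r)$ and $\widehat T_{iv}(q,r)$ are within $\gamma/3$ of their population values.
\end{proof}

\subsection{The heavy-tailed case}

The constant $C$ above deteriorates very quickly with $A$. For heavy-tailed networks we can do much better by working with the upper tail. Let $Q\ge10$ and $B=\log Q$. We assume that there are no hidden causes and that the following hold for all $i$ and all $t\ge0$.
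\begin{enumerate}
\item[(Q1)] All in-degrees are at most $Q$, and $|c_{ij}|\le B$ on all edges.
\item[(Q2)] $h_i\le Q$, and $\E e^{s\eps_i}\le e^{Bs^2/2}$ for all $s\in\R$.
\item[(Q3)] $\P(Z_i>t)\ge e^{-t}/Q$ and $\P(M_i\vee X_i>t)\le Qe^{-t}$.
\item[(Q4)] $\P(M_i=X_j+c_{ij}\mid X_j>t)\ge1/Q$ for every edge $j\to i$.
\end{enumerate}
On the original scale, (Q3) says that the tails are of Pareto order. Condition (Q4) says that each edge transmits some fraction of the extreme events. The parameter $Q$ may be a power of $d$, so dense graphs are allowed.

The main step is a regression method that needs no assumption on the design. For $a\in\R^N$ write $\langle a\rangle=N^{-1}\sum_\ell a^\ell$. Operations on such vectors are coordinatewise.

\begin{lemma}\label{lem:reg}
Let $0<\zeta<1\le R$ and $r=\lceil3RQ/\zeta\rceil$. Fix vectors $x_1,\dots,x_d\in(-\infty,R]^N$ and $g\in\R^N$, and coefficients $c_v\in[-R,R]\cup\{-\infty\}$, at most $Q$ of them finite. Put $f=(-R)\vee\max_v(x_v+c_v)$, and suppose that
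\[
g\ge\max_v\,(x_v+c_v),\qquad\langle(g-f)_+\rangle\le\zeta .
\]
Let $y=g+e$, where the $e^\ell$ are independent and $\E e^{se^\ell}\le e^{Rs^2/2}$ for all $s$. If $N\ge CRr^3\zeta^{-2}\log(dr/\eta)$, with $C$ absolute, then one can compute from $x$ and $y$, in time polynomial in $N$, $d$ and $r$, a vector $\hat f$ that satisfies $\langle|\hat f-f|\rangle\le6\zeta$ with probability at least $1-\eta$.
\end{lemma}

\begin{proof}
The algorithm maintains numbers $u_v$, initially equal to $R$, and repeats two steps.
\begin{enumerate}
\item Start from $\hat f=-R$ and $S=\emptyset$. As long as some $v$ has $\langle(x_v+u_v-\hat f)_+\rangle>\zeta/Q$, add $v$ to $S$ and replace $\hat f$ by $\hat f\vee(x_v+u_v)$.
\item For $v\in S$, let $J_v$ be the set of $\ell$ for which $\hat f^\ell>-R$ and $v$ is the smallest index in $S$ that attains $\hat f^\ell$. If $\langle(\hat f-y-\zeta)\one_{J_v}\rangle>\zeta/r$ for some $v$, lower this $u_v$ by $\zeta$, replace it by $-\infty$ if it falls below $-R$, and return to Step 1. Otherwise output $\hat f$.
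\end{enumerate}
Since $-R\le\hat f\le2R$, we always have $|S|\le r$. Each $u_v$ takes at most $r$ finite values, so there are at most $dr+1$ rounds. Moreover, every $J_v$ belongs to a fixed family of at most $r(dr+1)^r$ sets. By a union bound, with probability at least $1-\eta$, all sets $J$ in this family satisfy $|\langle e\one_J\rangle|\le\zeta/r$. We assume this from now on.

If $u_v$ is lowered, then $\langle(\hat f-g-\zeta)\one_{J_v}\rangle>0$. On $J_v$ we have $\hat f-g\le u_v-c_v$, so $u_v-\zeta>c_v$. Hence $u\ge c$ throughout. The stopping rule of Step 1, applied to the finite coefficients, now gives $\langle(f-\hat f)_+\rangle\le\zeta$.

At termination, $\langle(\hat f-g)\one_{J_v}\rangle\le\zeta\langle\one_{J_v}\rangle+2\zeta/r$ for each $v\in S$, and $\hat f=-R\le f$ outside these sets. Summing over $v$ gives $\langle\hat f-f\rangle\le3\zeta+\langle(g-f)_+\rangle\le4\zeta$. Therefore $\langle|\hat f-f|\rangle=\langle\hat f-f\rangle+2\langle(f-\hat f)_+\rangle\le6\zeta$.
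\end{proof}

\begin{theorem}[Polynomial bounds]\label{thm:poly}
There are an absolute constant $C$ and an algorithm with the following property. Suppose that there are no hidden causes, {\rm(Q1)--(Q4)} hold, $0<\Delta<1$ and $n\ge(Q/\Delta)^C\log(d/\eta)$. Given $Q$, $\Delta$ and the data, the algorithm runs in time polynomial in $n$ and $d$. With probability at least $1-\eta$, it returns $\D$ and estimates every coefficient within $\Delta$.
\end{theorem}

\begin{proof}
By Chebyshev's inequality, $\P(\eps_j\ge-2B)\ge3/4$. Hence
\begin{equation}\label{eq:tail}
\P(X_j>t)\ge\P(Z_j+\eps_j>t)\ge Q^{-4}e^{-t},\qquad t\ge0 .
\end{equation}

\smallskip
\noindent\textbf{The order.} If $j\to i$, then $\P(X_j-X_i>7B)\le\P(\eps_i<-6B)\le Q^{-18}$. If $j\ne i$ is not an ancestor of $i$, then $Z_j+\eps_j$ is independent of $X_i$, so
\[
\P(X_j-X_i>7B)\ge\P(X_i\le2B)\,\P(Z_j+\eps_j>9B)\ge Q^{-13}/2 .
\]
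Using half of the sample, keep the pairs $(j,i)$ for which the frequency of this event is below $Q^{-15}$. With probability at least $1-\eta/2$, these include all edges, and $j$ is an ancestor of $i$ in each of them. Any order that extends this relation is a topological order of $\D$.

\smallskip
\noindent\textbf{The regression.} Put $\delta=(\Delta/2)\wedge Q^{-13}$, $\zeta=\delta/(60Q)$ and $R=\log(4Q^6/\zeta)>B+1$. Fix a node $i$ and a node $j$ that precedes it. From the second half of the sample, keep the observations with $X_j>2R$, and write $\P'$ for the conditional law given this event. We apply Lemma~\ref{lem:reg} to
\[
x_v=(X_v-2R)\wedge R\quad(v\text{ precedes }i),\qquad c_v=c_{iv},\qquad g=M_i-2R,\qquad y=X_i-2R .
\]
The noise $\eps_i$ is independent of $x$, of $g$ and of the selection, and $g\ge\max_v(x_v+c_v)$. Also,
\[
(g-f)_+\le(Z_i-R)_+\vee\max_{k\in\pa(i)}(X_k-3R)_+ .
\]
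Since $Z_i$ is independent of $X_j$, (Q3) and \eqref{eq:tail} show that the right side exceeds $t\ge0$ with $\P'$-probability at most $2Q^6e^{-R-t}=\zeta e^{-t}/2$.

By \eqref{eq:tail}, the expected number of kept observations is at least $(\Delta/Q)^{O(1)}n$. So, for large $C$, Bernstein's inequality and Lemma~\ref{lem:reg} show that $\langle|\hat f-f|\rangle\le6\zeta$ outside an event of probability $\eta/(4d^2)$. In that case $|\hat f-f|\le\delta$ except on a fraction $1/(10Q)$ of the kept observations.

\smallskip
\noindent\textbf{The edges.} Put $W=f-X_j+2R$ and $\widehat W=\hat f-X_j+2R$. Declare the edge $j\to i$, with coefficient $a\in[-B,B]$, if $|\widehat W-a|\le\delta$ for at least a fraction $1/(2Q)$ of the kept observations. By the Dvoretzky--Kiefer--Wolfowitz inequality, outside an event of probability $\eta/(4d^2)$, the frequency of every event $\{W\in\text{interval}\}$ is within $1/(10Q)$ of its $\P'$-probability.

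If $j\to i$, then $W=c_{ij}$ whenever $M_i=X_j+c_{ij}$ and no parent exceeds $3R$. By (Q4), this has $\P'$-probability at least $1/Q-\zeta/2$. So $a=c_{ij}$ passes the test.

Conversely, let $a\in[-B,B]$ satisfy $|a-c_{ij}|>2\delta$; this is automatic if $j\notin\pa(i)$. Suppose that $|W-a|\le2\delta$ and no parent exceeds $3R$. Then $f\ne-R$, because $f=-R$ would give $W<-R$. So $|X_k+c_{ik}-X_j-a|\le2\delta$ for some parent $k\ne j$. If $k$ is not an ancestor of $j$, we integrate over $\eps_k$ and bound the $\P'$-probability of this event by $4\delta Q$. If $k$ is an ancestor of $j$, the event forces $X_k>2R-2B-1$. We then integrate over $\eps_j$ and obtain the bound
\[
4\delta Q\;\P(X_k>2R-2B-1)\big/\P(X_j>2R)\le4e\,\delta Q^8 .
\]
Summing over $k$ gives $\P'(|W-a|\le2\delta)\le4e\,\delta Q^9+\zeta/2<1/(5Q)$. So $a$ fails the test. A union bound over all pairs completes the proof.
\end{proof}

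\section{Sharpness}\label{sec:sharp}

Examples~\ref{ex:cass} and~\ref{ex:short} show that faithfulness and identifiability of the graph both fail without noise. The first example below shows that (TL) cannot be weakened to finiteness of $\E e^{-s\eps_i}$ on a bounded range of $s$.

\begin{example}[Queue]
Let $X_1$ have a density proportional to $e^{-|x|}$, and let $X_2=(X_1\vee0)+\xi$, where $\xi$ is independent of $X_1$ and has a density proportional to $e^u\wedge e^{-2u}$. This is a form of Lindley's recursion. It is a network \eqref{eq:log} on $1\to2$ without hidden causes, with $Z_1=0$, $Z_2=c_{21}=\E\xi$ and $\eps_2=\xi-\E\xi$. The joint density is proportional to $e^{x_1+x_2}$ if $x_1\vee x_2\le0$, and to $e^{(x_1\wedge x_2)-2(x_1\vee x_2)}$ otherwise. It is symmetric, so the same law arises on $2\to1$. Rescaling makes $\E e^{-s\eps_i}$ finite on any prescribed bounded range. \halmos
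\end{example}

The hidden causes may be arbitrary, but the innovations cannot be dispensed with.

\begin{example}[Mimic]
Let $N_1,N_2,\eps_1,\eps_2$ be independent standard Gaussian variables. Take the edge $1\to2$ with $c_{21}=0$, drop the innovations, and let $H=(N_1,N_1+N_2)$. Then
\[
X=(N_1,\ N_1+\eps_2)+(\eps_1,\ \eps_1\vee N_2).
\]
The two summands are independent, and the first is Gaussian with a covariance matrix whose eigenvalues exceed $1/4$. So $X$ has the law of $H'+\eps'$, where $\eps'$ has independent $N(0,1/4)$ components and is independent of $H'$. This is a network without edges. \halmos
\end{example}

Finally, the order $\log d$ in Theorems~\ref{thm:ranks} and~\ref{thm:poly} is optimal.

\begin{example}[Matching]
Take $\lfloor d/2\rfloor$ disjoint pairs of nodes, with standard Gumbel innovations and standard Gaussian noise. Let each pair independently carry an edge with coefficient $0$, or no edge, with equal probabilities. The two possible laws of a pair have a Hellinger affinity $\varrho\in(0,1)$. So the best decision about a given pair from $n$ observations is wrong with probability at least $\varrho^{2n}/4$. Any method therefore finds the whole graph with probability at most $(1-\varrho^{2n}/4)^{\lfloor d/2\rfloor}$. This tends to zero if $n=o(\log d)$. \halmos
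\end{example}

\section{Outlook}\label{sec:outlook}

\subsection{Extensions and limitations}

The hidden causes in \eqref{eq:model} are not influenced by observed nodes. If arbitrary nodes of $\D$ are unobserved as well, one can apply \eqref{eq:crit} with $u$ ranging over the observed nodes. The proof of Theorem~\ref{thm:graph} shows that the criterion then accepts every observed parent of $i$ and rejects every non-ancestor. If $i$ has at least one observed parent, it accepts nothing else.

All our results need noise that is independent of everything else and propagates along the edges. Measurement errors that do not propagate are not covered. Theorems~\ref{thm:graph} and~\ref{thm:ranks} read the graph from lower tails, so they require the model to hold for small values too. Theorem~\ref{thm:poly} is closer to the practice of extreme value analysis, but it excludes hidden causes, and we have not optimized its exponent.

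\subsection{Some open problems}

The proof of Theorem~\ref{thm:faith} uses the lower tail of the innovations to make all paths act in the same direction. We know no unfaithful example when this condition is dropped.

\begin{problem}
Is every noisy max-linear Bayesian network with Gaussian noise and no hidden causes faithful, whatever the laws of the innovations?
\end{problem}

The additional independences of \cite{AKLT} should survive approximately when the noise is small.

\begin{problem}
Suppose that a conditional independence relation holds without noise but does not follow from $d$-separation. At what rate does the corresponding conditional mutual information vanish with the noise level, and can the rate be read from the graph?
\end{problem}

The last question concerns the gap between our two learning theorems.

\begin{problem}
Can the sample size in Theorem~\ref{thm:poly} remain polynomial in $Q$ when hidden causes are present?
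\end{problem}

\end{document}
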